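\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\om}{\Omega}
\newcommand{\gat}{\Gamma_{\!t}}
\newcommand{\gan}{\Gamma_{\!n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathrm{A}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\symGrad}{symGrad}
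\DeclareMathOperator{\RotRot}{RotRot}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mean}{mean}

\title[Explicit Sobolev Exponents for Mixed Boundary Conditions]
{Hilbert Complexes with Mixed Boundary Conditions:\\
Explicit Sobolev Exponents on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert complexes, mixed boundary conditions, Lipschitz domains, Rellich inequality,
elasticity complex, Maxwell's equations, Stokes system}

\begin{document}

\begin{abstract}
We show that the compact embeddings of the de Rham and elasticity complexes with mixed boundary
conditions on bounded strong Lipschitz domains factor through $\sH^{s}$, with an explicit exponent $s$
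that does not depend on the Lipschitz constant of the boundary. The same holds for the Stokes system
and for coercive systems of any order. If the interface is of class $\sC^{1}$, we obtain all $s<1/4$
for the Maxwell and Stokes systems, which is sharp, and all $s<\frac1\pi\arccot\sqrt{3-4\nu}$ for
isotropic elasticity with Poisson ratio $\nu$. The main tool is a Rellich type inequality for one-sided
fractional differences, which needs no crease condition. We also show that the exponent $1/4$,
known from polygons, fails on Lipschitz domains for every compressible isotropic material.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper we quantify the compact embeddings of Hilbert complexes with mixed boundary conditions.
The guiding example is the \emph{elasticity complex}
$$\sL^{2}(\om)\xrightarrow{\ \symGrad\ }\sL^{2}_{\Sy}(\om)
\xrightarrow{\ \RotRot^{\top}\ }\sL^{2}_{\Sy}(\om)\xrightarrow{\ \Div\ }\sL^{2}(\om)$$
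on a bounded strong Lipschitz domain $\om\subset\R^{3}$ whose boundary is split into two parts $\gat$
and $\gan$. Pauly and Schomburg \cite{PS2} proved that $D(\A_{1})\cap D(\A_{0}^{*})\incl\sL^{2}(\om)$
is compact for consecutive operators $\A_{0},\A_{1}$ of this complex. This space contains the
Dirichlet/Neumann fields and the strains of the solutions of the mixed problem. Convergence rates and
higher integrability require more than compactness, namely an embedding
\begin{equation}\label{goal}
D(\A_{1})\cap D(\A_{0}^{*})\incl\sH^{s}(\om)
\end{equation}
with a known $s>0$. For Maxwell's equations with only one type of boundary condition, Costabel's theorem
\cite{C90} gives $s=1/2$ on every Lipschitz domain. We prove a counterpart for mixed boundary conditions.

Locally, $\om$ lies above a Lipschitz graph, and the interface between $\gat$ and $\gan$ is cut out of
this graph by a vertical Lipschitz cylinder. Let $L$ be the slope of the cylinder, and let $\sqrt{\kappa}$
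be the norm, with respect to the energy, of the best extension across it. Our main result,
Theorem \ref{theo:main}, gives \eqref{goal} for all $s$ below
\begin{equation}\label{skappa}
s(\kappa):=\frac{1}{\pi}\arccot\sqrt{\kappa}\in\Big(0,\frac12\Big].
\end{equation}
The graph itself does not enter. In particular, it may be arbitrarily steep, and $\gat$ and $\gan$ may
meet at any angle. For Lipschitz continuous coefficients we obtain the following.
\begin{itemize}
\item For the de Rham complex, in all degrees and dimensions, \eqref{goal} holds for all
$s<\frac{1}{2\pi}\arccot L$ (Theorem \ref{theo:derham}).
\item For the elasticity complex, and for all coercive systems of any order in dimension $d\geq3$,
the exponent depends only on the operator, on $L$, and on the contrast of the coefficients
(Theorems \ref{theo:ela} and \ref{theo:systems}).
\item If the interface is $\sC^{1}$, we get all $s<1/4$ for the Maxwell and Stokes systems, and all
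$s<s(3-4\nu)$ for isotropic elasticity (Theorems \ref{theo:derham}, \ref{theo:ela}, and \ref{theo:stokes}).
For the unweighted elasticity complex this means $s<1/6$.
\item The number $1/4$ is sharp for the Maxwell and Stokes systems. For every $\nu<1/2$ there is a
Lipschitz domain with smooth interface on which elastic strains fail to lie in $\sH^{s}$ for some $s<1/4$
(Theorem \ref{theo:sharp}). So for elasticity, Lipschitz domains are strictly worse than all wedges.
\end{itemize}
We do not determine the best exponent for $L>0$. For compressible isotropic elasticity with $\sC^{1}$
interfaces we only locate it in the interval $[s(3-4\nu),1/4)$.

Roughly speaking, the proof goes as follows. Shifting a strain into the domain preserves the condition on
$\gat$, and shifting a stress into the domain preserves the condition on $\gan$. We use the first
operation on one side of the cylinder and the second on the other side. This produces an error term on
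the cylinder which involves only the skew-adjoint part of the difference operator. For a first difference
the error is too large. For a one-sided difference of fractional order $2s$ it is absorbed as long as
$\sqrt{\kappa}\tan(\pi s)\leq1$.

For the compact embeddings see \cite{BPS16,AH21,PS1,PS2,PS3} and the references there. Rellich identities
for pure boundary conditions on Lipschitz domains were used in \cite{JK81,DKV88,C90}. For mixed conditions
they have been applied on \emph{creased} domains, where $\gat$ and $\gan$ meet at an angle less than $\pi$;
see \cite{B94,M10,BM09,BMMW10} for the Laplace, Maxwell, Lam\'e, and Stokes equations. Ott and Brown
\cite{OB13b} considered it unlikely that this technique reaches general Lipschitz domains. On such domains
the results of \cite{G89,J99,OB13a,OB13b,HJKR16} give some gain of regularity, of a size that depends on the
Lipschitz character. Explicit exponents are known for smooth and certain piecewise smooth domains
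\cite{S97,E99}, for the Laplacian on a class of plane graph domains \cite{LCB08}, and for wedges and cracks
\cite{N92,CD02,T25}, where the number $1/4$ appears. We are not aware of an earlier exponent for any of the
above systems that is uniform over Lipschitz boundaries. Our method owes two ideas to earlier work.
One-sided differences on Lipschitz domains are due to Savar\'e \cite{S98}. Gaining accretivity by passing to a
fractional power goes back to Kato \cite{K61}. The constant $\kappa$ is a variant of the energy quotient in
Poincar\'e's variational problem \cite{KPS07}.

\section{Lipschitz Pairs and Transmission Constants}

\subsection{Notations and Preliminaries}

Let $d\geq2$. All fields take values in finite-dimensional complex Hilbert spaces. We write
$\scp{\cdot}{\cdot}_{D}$ and $\|\cdot\|_{D}$ for the inner product and norm of $\sL^{2}(D)$, and omit
$D=\R^{d}$. A \emph{weight} is a bounded, measurable, uniformly positive field $\eps$ of Hermitian matrices.
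Its \emph{contrast} is the quotient of its upper and lower bounds, and
$\|u\|_{\eps,D}:=\|\eps^{1/2}u\|_{D}$.

Differential operators $\A$ have constant coefficients and are homogeneous of some order $m\geq1$.
The symbol is $\A(\xi)$ and the formal adjoint is $\A^{\dagger}$. We call $\A$ \emph{$\CC$-elliptic} if
$\A(\xi)$ is injective for all $\xi\in\CC^{d}\setminus\{0\}$. This is the classical algebraic condition for
coercivity. Examples are $\nabla^{m}$ and $\symGrad$.

\begin{lem}[Smith's formula, \cite{Sm70}]\label{lem:smith}
Let $\A$ be $\CC$-elliptic and let $Z$ be an open cone. There is a kernel $K$, homogeneous of degree $m-d$,
smooth away from $0$, and supported in $Z\cup\{0\}$, such that
$$z=\cK\A z\quad\text{for all }z\in\sC^{\infty}_{c}(\R^{d}),\qquad
\cK g(x):=\int K(a)g(x+a)\,da.$$
\end{lem}

By homogeneity, $\nabla^{m}\cK$ and $\nabla^{m-1}\cK$ are Fourier multipliers with symbols bounded by $c$
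and $c|\xi|^{-1}$, respectively.

\subsection{Strong Lipschitz Pairs}

A \emph{model pair} consists of a graph domain and a \emph{cut},
$$G=\{x_{d}>\phi(x_{1},\dots,x_{d-1})\},\qquad
C_{t}=\{x_{1}<\psi(x_{2},\dots,x_{d-1})\},\qquad C_{n}=\R^{d}\setminus\ol{C_{t}},$$
with Lipschitz functions $\phi$ and $\psi$. The Lipschitz constant of $\psi$ is the \emph{slope} of the cut.
We also allow the \emph{trivial cuts} $C_{t}=\emptyset$ and $C_{t}=\R^{d}$. Note that $C_{t}$ and $C_{n}$ are
invariant under translations in the direction $e_{d}$.

From now on $(\om,\gat)$ is a \emph{bounded strong Lipschitz pair}. That is, $\om$ is a bounded domain with
boundary $\Gamma$, and each $x_{0}\in\Gamma$ has a \emph{chart}: Cartesian coordinates centred at $x_{0}$,
a neighbourhood $U$, and a model pair with
$$\om\cap U=G\cap U,\qquad\gat\cap U=\p G\cap C_{t}\cap U.$$
We put $\gan:=\Gamma\setminus\ol{\gat}$ and call $\ol{\gat}\cap\ol{\gan}$ the \emph{interface}. Off the
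interface we use trivial cuts. The pair has \emph{slope at most $L$} if the cuts can be chosen with slope at
most $L$. Every pair has a finite slope. The interface is $\sC^{1}$ if the functions $\psi$ can be chosen
$\sC^{1}$. Rotating about the $x_{d}$-axis and shrinking $U$, we see that such a pair has slope at most $L$
for every $L>0$. None of these notions restricts $\phi$.

As usual, $\sH^{k}_{\gat}(\om)$ is the closure in $\sH^{k}(\om)$ of the smooth fields vanishing near
$\ol{\gat}$. The spaces $\sH^{q}_{\gat}(\ed,\om)$, $\sH^{q}_{\gan}(\delta,\om)$ of $q$-forms and
$\sH_{\Sy,\gat}(\RotRot^{\top}\!,\om)$, $\sH_{\Sy,\gan}(\Div,\om)$ of symmetric tensor fields are the
corresponding closures in the graph norms. They coincide with the spaces defined by integration by parts
\cite{PS1,PS2}.

\begin{lem}[regular decompositions, {\cite[Section 4]{PS1}, \cite[Lemma 3.10]{PS2}}]\label{lem:regdeco}
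The following decompositions hold with bounded linear decomposition operators, the last three for $d=3$:
\begin{align*}
\sH^{q}_{\gat}(\ed,\om)&=\sH^{1}_{\gat}(\om)+\ed\,\sH^{1}_{\gat}(\om),\\
\sH^{q}_{\gan}(\delta,\om)&=\sH^{1}_{\gan}(\om)+\delta\,\sH^{1}_{\gan}(\om),\\
\{v\in\sH^{1}_{\gat}(\om):\dvg v\in\sH^{1}_{\gat}(\om)\}&=\sH^{2}_{\gat}(\om)+\rot\sH^{2}_{\gat}(\om),\\
\sH_{\Sy,\gat}(\RotRot^{\top}\!,\om)&=\sH^{2}_{\Sy,\gat}(\om)+\symGrad\sH^{1}_{\gat}(\om),\\
\sH_{\Sy,\gan}(\Div,\om)&=\sH^{1}_{\Sy,\gan}(\om)+\RotRot^{\top}\sH^{2}_{\Sy,\gan}(\om).
\end{align*}
\end{lem}

We set $\varrho(x):=\operatorname{dist}(x,\Gamma)$, $\om_{h}:=\{x\in\om:\varrho(x)>h\}$, and
$\sB^{s}_{2,\infty}(\om):=(\sL^{2}(\om),\sH^{1}(\om))_{s,\infty}$. This Besov space embeds into
$\sH^{s'}(\om)$ for all $s'<s$.

\subsection{Transmission Constants}

\begin{defi}[transmission constant]
For a cut and a weight $\eps$ on $\R^{d}$, let $\kappa(\A,\eps)\in[0,\infty]$ be the least $\kappa$ such that
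\begin{equation}\label{defkappa}
|\scp{\A v}{\sigma}_{C_{n}}|\leq\sqrt{\kappa}\,\|\A v\|_{\eps,C_{t}}\|\sigma\|_{\eps^{-1},C_{n}}
\end{equation}
for all $v\in\sC^{\infty}_{c}(\R^{d})$ and all $\sigma\in\sL^{2}(C_{n})$ with $\A^{\dagger}\sigma=0$ in $C_{n}$.
\end{defi}

By density, \eqref{defkappa} extends to $v\in\sH^{m}(\R^{d})$. For trivial cuts $\kappa=0$. Moreover,
\begin{equation}\label{compare}
b_{1}\eps'\leq\eps\leq b_{2}\eps'\quad\Longrightarrow\quad
\kappa(\A,\eps)\leq\frac{b_{2}}{b_{1}}\kappa(\A,\eps').
\end{equation}

\begin{lem}[bounds by extension]\label{lem:ext}
Consider a non-trivial cut of slope at most $L$.
\begin{itemize}
\item[\bf(i)] Suppose that for each $v\in\sC^{\infty}_{c}(\R^{d})$ there is
$V\in\sH^{m}_{\mathrm{loc}}(\R^{d})$ with $\nabla^{m}V\in\sL^{2}(\R^{d})$, $V=v$ in $C_{t}$, and
$\|\A V\|^{2}_{\eps,C_{n}}\leq\kappa\|\A v\|^{2}_{\eps,C_{t}}$. Then $\kappa(\A,\eps)\leq\kappa$.
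\item[\bf(ii)] If $\A$ is $\CC$-elliptic, then $\|\nabla^{m}v\|_{C_{t}}\leq c\|\A v\|_{C_{t}}$ for
$v\in\sC^{\infty}_{c}(\R^{d})$ and $\kappa(\A,\id)\leq c$, where $c$ depends only on $\A$ and $L$.
\item[\bf(iii)] Let $\A$ be $\CC$-elliptic of order one and let $\eps$ be constant. Suppose that each compactly
supported Lipschitz field $v$ on $\{x_{1}<0\}$ has an extension $V\in\sH^{1}_{\mathrm{loc}}(\R^{d})$ with
$$\|\A V\|^{2}_{\eps,\{x_{1}>0\}}\leq\kappa_{0}\|\A v\|^{2}_{\eps,\{x_{1}<0\}},\qquad
\|\nabla V\|\leq c\|\nabla v\|_{\{x_{1}<0\}}.$$
Then $\kappa(\A,\eps)^{1/2}\leq\kappa_{0}^{1/2}+c'L$ for $L\leq1$, with $c'$ independent of $\psi$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The field $z=V-v$ vanishes in $C_{t}$, which contains a cone. By Poincar\'e's inequality on annuli,
$\nabla^{m}(\chi(\cdot/R)z)\to\nabla^{m}z$ in $\sL^{2}$ as $R\to\infty$, for a standard cut-off $\chi$.
Translating in the direction $e_{1}$ and mollifying, we see that $\A z$ is an $\sL^{2}$-limit of fields in
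$\A\sC^{\infty}_{c}(C_{n})$. Hence $\scp{\A v}{\sigma}_{C_{n}}=\scp{\A V}{\sigma}_{C_{n}}$ for all $\sigma$
in \eqref{defkappa}.

(ii) Use Lemma \ref{lem:smith} with a cone such that $C_{t}+Z\subset C_{t}$. For given $L$, finitely many cones
suffice for all orientations of the cut. Then $V:=\cK(1_{C_{t}}\A v)$ equals $v$ in $C_{t}$, and
$\|\nabla^{m}V\|\leq c\|\A v\|_{C_{t}}$.

(iii) The shear $\Psi(x)=x-\psi e_{1}$ preserves volume and maps $C_{t}$ onto $\{x_{1}<0\}$. For any field $g$
we have $|\nabla(g\circ\Psi)-(\nabla g)\circ\Psi|\leq L|\nabla g|\circ\Psi$. Extend $v\circ\Psi^{-1}$ and compose
with $\Psi$. The resulting field $V$ satisfies
$\|\A V\|_{\eps,C_{n}}\leq\kappa_{0}^{1/2}\|\A v\|_{\eps,C_{t}}+cL\|\nabla v\|_{C_{t}}$. Now use (ii) and (i).
\end{proof}

\section{Regularity I: General Complexes}

\subsection{A Fractional Rellich Inequality}

Fix a model pair and an operator $\A$. No ellipticity is assumed in this subsection. Let $\cD_{t}$ be the set of all
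$v\in\sC^{\infty}_{c}(\R^{d})$ whose support does not meet $\ol{C_{t}}\setminus G$, and define $\cD_{n}$ in the same
way with $C_{n}$. If $v\in\sC^{\infty}_{c}(\R^{d})$ vanishes near $\p G\cap\ol{C_{t}}$, then
$\ol{G}\cap\operatorname{supp}v$ and $\ol{C_{t}}\setminus G$ are disjoint closed sets. So a cut-off turns $v$ into
an element of $\cD_{t}$ without changing it in $G$. We put
$$\cR:=\text{closure of }\A\cD_{t}\text{ in }\sL^{2}(G),\qquad T_{h}w(x):=w(x-he_{d}).$$

\begin{theo}[fractional Rellich inequality]\label{theo:rellich}
Let the weight $\eps$ be independent of $x_{d}$, let $\kappa(\A,\eps)\leq\kappa<\infty$, and put $s=s(\kappa)$.
Let $e\in\cR$ and $f,\p_{d}f\in\sL^{2}(\R^{d})$ be such that $\sigma:=\eps e+f|_{G}$ is orthogonal to $\cR$. Define
$$w:=\begin{cases}\eps^{1/2}e&\text{in }G\cap C_{t},\\ \eps^{-1/2}\sigma&\text{in }G\cap C_{n},\\
0&\text{outside }G,\end{cases}\qquad g:=\eps^{-1/2}f.$$
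Then for all $h>0$
\begin{equation}\label{rellich}
\|w\|^{2}_{\{\phi<x_{d}<\phi+h\}}\leq\|w-T_{h}w\|^{2}
\leq2\pi\,h^{2s}\,\|w\|\,\|g\|^{1-2s}\|\p_{d}g\|^{2s}.
\end{equation}
\end{theo}

\begin{proof}
The first inequality holds because $T_{h}w$ vanishes in the layer. For the second, extend $e$ and $\sigma$ by zero
and put $\alpha:=2s\in(0,1]$. We use the one-sided fractional difference
$$M:=(1-T_{h})^{\alpha}=\sum_{k\geq0}(-1)^{k}\binom{\alpha}{k}T_{kh}.$$
The series converges absolutely. Hence $M$ preserves the property of vanishing outside $G$. It is the Fourier
multiplier in $x_{d}$ with symbol $\widehat M(\xi)=(1-e^{-ih\xi})^{\alpha}$. Let $N$ and $J$ be the multipliers with
symbols $|\im\widehat M|^{1/2}$ and $\operatorname{sign}\im\widehat M$, so that $M^{*}-M=-2iJN^{2}$. These operators act
on each vertical line separately. They commute with $\A$, with $\eps$, and with restriction to $C_{t}$ or $C_{n}$.

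\emph{Step 1.} We claim that
\begin{equation}\label{key}
\big|\scp{Me}{\sigma}_{C_{t}}+\scp{e}{M\sigma}_{C_{n}}\big|
\leq2\sqrt{\kappa}\,\|Ne\|_{\eps,C_{t}}\|N\sigma\|_{\eps^{-1},C_{n}}
\end{equation}
for all $e\in\cR$ and $\sigma\in\cR^{\bot}$. By density we may assume $e=1_{G}\A v$ with $v\in\cD_{t}$. Then $e=\A v$ in
all of $C_{t}$. Since $T_{kh}v\in\cD_{t}$ for $k\geq0$, we have $\scp{M\A v}{\sigma}=0$, and therefore
$$\scp{Me}{\sigma}_{C_{t}}=-\scp{M\A v}{\sigma}_{C_{n}}.$$
Since $M\sigma$ vanishes outside $G$,
$$\scp{e}{M\sigma}_{C_{n}}=\scp{\A v}{M\sigma}_{C_{n}}=\scp{M^{*}\A v}{\sigma}_{C_{n}}.$$
The sum of the two terms is thus $\scp{\A(-2iJNv)}{N\sigma}_{C_{n}}$. As $\sC^{\infty}_{c}(C_{n})\subset\cD_{t}$, we have
$\A^{\dagger}\sigma=0$ in $C_{n}$. The solutions of this equation form a closed subspace of $\sL^{2}(C_{n})$ which is invariant
under all vertical translations, and hence under $N$. So \eqref{defkappa} applies to $JNv$ and $N\sigma$ and gives \eqref{key}.

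\emph{Step 2.} Insert $\sigma=\eps e+f$ in $C_{t}$ and $e=\eps^{-1}(\sigma-f)$ in $C_{n}$. These identities hold only in $G$,
but $Me$ and $M\sigma$ vanish outside $G$. We get
$$\scp{Me}{\sigma}_{C_{t}}=\scp{Mw}{w}_{C_{t}}+\scp{w}{M^{*}g}_{C_{t}},\qquad
\scp{e}{M\sigma}_{C_{n}}=\scp{w}{Mw}_{C_{n}}-\scp{M^{*}g}{w}_{C_{n}}.$$
The right-hand side of \eqref{key} equals $2\sqrt\kappa\|Nw\|_{C_{t}}\|Nw\|_{C_{n}}\leq\sqrt{\kappa}\|Nw\|^{2}$.
We take real parts and use Plancherel's theorem together with $|\widehat M(\xi)|\leq|h\xi|^{\alpha}$. This yields
\begin{equation}\label{planch}
\int\big(\re\widehat M-\sqrt{\kappa}\,|\im\widehat M|\big)|\widehat w|^{2}
\leq\|w\|\,\|M^{*}g\|\leq h^{\alpha}\|w\|\,\|g\|^{1-\alpha}\|\p_{d}g\|^{\alpha}.
\end{equation}

\emph{Step 3.} Put $\theta:=\pi\alpha/2$, so that $\sqrt{\kappa}=\cot\theta$ by \eqref{skappa}. The symbol in \eqref{planch} is even
and $2\pi$-periodic in $t=h\xi$. For $t\in(0,\pi]$ we have $1-e^{-it}=r\,e^{i(\pi-t)/2}$ with $r=2\sin(t/2)\leq\min\{t,2\}$.
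Hence $\arg\widehat M=\theta-\alpha t/2\in[0,\theta]$. By concavity of the sine,
$$\re\widehat M-\cot\theta\,\im\widehat M=r^{\alpha}\,\frac{\sin(\alpha t/2)}{\sin\theta}
\geq\frac{r^{\alpha}t}{\pi}\geq\frac{r^{2}}{2\pi}=\frac{|1-e^{-it}|^{2}}{2\pi}.$$
Together with \eqref{planch} this proves \eqref{rellich}.
\end{proof}

\subsection{Admissible Fields and Interior Estimates}

Let $\A_{0}$, $\A_{1}$ be operators of orders $m_{0}$, $m_{1}$ with
\begin{equation}\label{exact}
N(\A_{1}(\xi))=R(\A_{0}(\xi))\qquad\text{for all }\xi\in\R^{d}\setminus\{0\}.
\end{equation}
If $\A_{0}$ is $\CC$-elliptic, such an $\A_{1}$ always exists: take the symbol
$\det Q-\A_{0}(\xi)(\operatorname{adj}Q)\A_{0}(\xi)^{*}$ with $Q=\A_{0}(\xi)^{*}\A_{0}(\xi)$.
Let $\eps$ be a Lipschitz continuous weight on $\ol{\om}$.

\begin{defi}[admissible fields]\label{def:adm}
A field $u\in\sL^{2}(\om)$ is \emph{admissible} if
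$$u=\A_{0}v+u_{1},\qquad v\in\sH^{m_{0}}_{\gat}(\om),\quad u_{1}\in\sH^{1}(\om),$$
and if one of the following holds with some $u_{2}\in\sH^{1}(\om)$.
\begin{itemize}
\item[\bf(a)] $\eps u=\A_{1}^{\dagger}y+u_{2}$ with $y\in\sH^{m_{1}}_{\gan}(\om)$. In this case we put $u_{3}:=0$.
\item[\bf(b)] $d\geq3$, $\A_{0}$ is $\CC$-elliptic, and there is $u_{3}\in\sL^{2}(\om)$ with
$\scp{\eps u-u_{2}}{\A_{0}z}_{\om}=\scp{u_{3}}{z}_{\om}$ for all $z\in\sH^{m_{0}}_{\gat}(\om)$.
\end{itemize}
We write $[u]$ for the sum of the norms of $v$, $u_{1}$, $u_{2}$, $u_{3}$, and (in case (a)) $y$ in these spaces.
\end{defi}

For a Hilbert complex with bounded regular decompositions, every $u\in D(\A_{1})\cap D(\A_{0}^{*}\eps)$ is admissible,
and $[u]$ is bounded by the graph norm.

\begin{lem}[interior estimate]\label{lem:int}
Let $u$ be admissible and $W:=(u,u_{1},u_{2})$. Then $u\in\sH^{1}_{\mathrm{loc}}(\om)$ and
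$$\|\varrho\nabla u\|_{\om}\leq c[u],\qquad
\|\nabla u\|_{\om_{h}}\leq c\|\varrho^{-1}W\|_{\om_{h/2}}+c[u].$$
\end{lem}

\begin{proof}
By a Whitney covering it suffices to prove, for concentric balls $B_{r}\subset B_{2r}\subset\om$,
$$\|\nabla u\|_{B_{r}}\leq cr^{-1}\|W\|_{B_{2r}}+c\|(\nabla u_{1},\nabla u_{2},u_{3})\|_{B_{2r}}.$$
By scaling let $r=1$, and extend $\eps$ from $B_{2}$ to a Lipschitz weight on $\R^{d}$. In both cases
$\A_{1}(u-u_{1})=0$ and $\A_{0}^{\dagger}(\eps u-u_{2})=u_{3}$ in $\om$. Let $q=\chi u$, where
$\chi\in\sC^{\infty}_{c}(B_{2})$ equals one on $B_{1}$. Commutators with $\chi$ have lower order, so
$\A_{1}q\in\sH^{1-m_{1}}(\R^{d})$ and $\A_{0}^{\dagger}\eps q\in\sH^{1-m_{0}}(\R^{d})$, with the required bounds.

Let $P$ be the Fourier multiplier given by the orthogonal projection onto $R(\A_{0}(\xi))$. By \eqref{exact} and compactness,
$|a|\leq c(|\A_{1}(\xi)a|+|\A_{0}(\xi)^{*}a|)$ for $|\xi|=1$. Applied to $(1-P(\xi))a$ and $P(\xi)a$, this shows that
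$(1-P)q$ and $P\eps q$ belong to $\sH^{1}(\R^{d})$. For any difference quotient $\Delta$ we have
$$\scp{\eps\Delta q}{\Delta q}=\scp{\eps\Delta q}{\Delta(1-P)q}+\scp{\Delta P\eps q}{\Delta q}
+O\big(\|q\|\,\|\Delta q\|\big).$$
Hence $\|\Delta q\|\leq c(\|\nabla(1-P)q\|+\|\nabla P\eps q\|+\|q\|)$, which gives the claim.
\end{proof}

\begin{lem}[two regularity criteria]\label{lem:crit}
Let $0<s<1$.
\begin{itemize}
\item[\bf(i)] If $g\in\sL^{2}(\om)\cap\sH^{1}_{\mathrm{loc}}(\om)$ and $\|\nabla g\|_{\om_{h}}\leq Kh^{s-1}$ for $0<h\leq1$,
then $\|g\|_{\sB^{s}_{2,\infty}(\om)}\leq c(K+\|g\|_{\om})$.
\item[\bf(ii)] If $\A$ is $\CC$-elliptic, $v\in\sH^{m}(\om)$, and $\A v\in\sH^{s}(\om)$, then $v\in\sH^{m+s}(\om)$,
with the corresponding estimate.
\end{itemize}
\end{lem}

\begin{proof}
By a partition of unity we may assume that $g$ and $v$ are supported in a chart.

(i) Put $g_{h}:=g(\cdot+he_{d})$ and $K':=K+\|g\|_{\om}$. Then $\|\nabla g_{h}\|_{G}\leq cK'h^{s-1}$ and
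$\|g-g_{h}\|_{G}\leq\int_{0}^{h}\|\nabla g_{t}\|_{G}\,dt\leq cK'h^{s}$. This is the required bound for the $K$-functional.

(ii) Extend $\A v$ to a compactly supported $g\in\sH^{s}(\R^{d})$, and use Lemma \ref{lem:smith} with $G+Z\subset G$.
Then $v=\cK g$ in $G$, and $\nabla^{m}\cK g\in\sH^{s}(\R^{d})$.
\end{proof}

\subsection{The Main Theorem}

\begin{theo}[regularity of admissible fields]\label{theo:main}
Let $0\leq\kappa<\infty$. Suppose that each point $x_{0}$ of the interface has a chart whose cut satisfies
$\kappa(\A_{0},\eps(x_{0}))\leq\kappa$. Let $0<s<s(\kappa)$, or let $\eps$ be constant and $s=s(\kappa)$.
Then there is $c>0$ such that for all admissible $u$ and all $0<h\leq1$
$$h^{-s}\|u\|_{\om\setminus\om_{h}}+h^{1-s}\|\nabla u\|_{\om_{h}}+\|u\|_{\sB^{s}_{2,\infty}(\om)}\leq c[u].$$
In particular, $u\in\sH^{s}(\om)$ for all $s<s(\kappa)$.
\end{theo}

The constant $c$ depends on the domain, but the exponent does not depend on the functions $\phi$.
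If the interface is empty, we may take $\kappa=0$, and $s(0)=1/2$.

\begin{proof}
Fix $x_{0}\in\Gamma$ and a chart. We take for $U$ a small cylinder such that $D:=G\cap U$ is a Lipschitz domain on which
$\varrho$ is comparable to $x_{d}-\phi$. Let $\varphi\in\sC^{\infty}_{c}(U)$. Below, every field said to be in $\sH^{1}(G)$ has norm
at most $c[u]$. We apply Theorem \ref{theo:rellich} with $\A=\A_{0}$.

\emph{Step 1: the weight.} Write $x=(x',x_{d})$. Put $\eps_{0}(x):=\eps(x',\phi(x'))$ for $x'$ in the base of $U$, and extend it to
all $x'$ by radial retraction. This Lipschitz weight is independent of $x_{d}$. If $U$ is small, it is uniformly close to $\eps(x_{0})$,
and \eqref{compare} gives $s(\kappa(\A_{0},\eps_{0}))\geq s$. Since $|\eps-\eps_{0}|\leq c\varrho$ in $D$, Lemma \ref{lem:int} shows that
$(\eps-\eps_{0})\varphi u\in\sH^{1}(G)$.

\emph{Step 2: the strain.} The field $e:=\A_{0}(\varphi v)$ belongs to $\cR$, and
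$e-\varphi u=[\A_{0},\varphi]v-\varphi u_{1}\in\sH^{1}(G)$.

\emph{Step 3: the stress.} We find $\sigma\in\cR^{\bot}$ with $\sigma-\varphi\eps u\in\sH^{1}(G)$.

In case (a) take $\sigma:=\A_{1}^{\dagger}(\varphi y)$. The second property follows as in Step 2. For the first, approximate
$\varphi y$ in $\sH^{m_{1}}(G)$ by fields $y'\in\cD_{n}$. For $z\in\cD_{t}$ the supports of $y'$ and $z$ meet only in $G$. Hence
$\scp{\A_{1}^{\dagger}y'}{\A_{0}z}_{G}=\scp{y'}{\A_{1}\A_{0}z}=0$.

In case (b) put $m=m_{0}$ and consider, for $z\in\cD_{t}$,
$$\ell(z):=\scp{\varphi(\eps u-u_{2})}{\A_{0}z}_{G}
=\scp{u_{3}}{\varphi z}_{D}-\scp{\eps u-u_{2}}{[\A_{0},\varphi]z}_{D},$$
where $\varphi$ is taken real. Then $|\ell(z)|\leq c[u]\,\|z\|_{\sH^{m-1}(D)}$. If $C_{t}\neq\emptyset$, each $z$ vanishes near a
fixed open piece of $\p D$. If $C_{t}=\emptyset$, then $\ell$ vanishes on fields that agree in $U$ with a polynomial of degree less than $m$.
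In both cases Poincar\'e's inequality gives $|\ell(z)|\leq c[u]\,\|\nabla^{m-1}z\|_{D}$. So
$\ell(z)=\scp{g}{\nabla^{m-1}z}_{D}$ for some $g\in\sL^{2}(D)$ with $\|g\|_{D}\leq c[u]$. Extend $g$ by zero and use
Lemma \ref{lem:smith} with $G+Z\subset G$. The field $f_{0}:=(\nabla^{m-1}\cK)^{*}g$ vanishes outside $G$, and
$\ell(z)=\scp{f_{0}}{\A_{0}z}_{G}$. Moreover, $|\widehat f_{0}|\leq c|\xi|^{-1}|\widehat g|$ with
$\widehat g\in\sL^{2}\cap\sL^{\infty}$. As $d\geq3$, it follows that $f_{0}\in\sH^{1}(\R^{d})$. We take
$\sigma:=\varphi(\eps u-u_{2})-f_{0}$.

\emph{Step 4: conclusion.} By Steps 1 to 3,
$$f:=\sigma-\eps_{0}e=(\sigma-\varphi\eps u)+(\eps-\eps_{0})\varphi u+\eps_{0}(\varphi u-e)\in\sH^{1}(G).$$
Extend $f$ to $\sH^{1}(\R^{d})$. Theorem \ref{theo:rellich} bounds the norm of $w$ in the layer $\{\phi<x_{d}<\phi+h\}$ by $ch^{s}[u]$.
Fields in $\sH^{1}(G)$ have norm $O(h^{1/2})$ in this layer. Since $|\varphi u|\leq c(|w|+|f|+|\varphi u-e|)$ and $s\leq1/2$,
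the same bound $ch^{s}[u]$ holds for $\varphi u$. A partition of unity now gives $\|W\|_{\om\setminus\om_{h}}\leq ch^{s}[u]$ for all $h>0$,
with $W$ as in Lemma \ref{lem:int}. Summing over dyadic layers, we get $\|\varrho^{-1}W\|_{\om_{h/2}}\leq ch^{s-1}[u]$.
Lemma \ref{lem:int} and Lemma \ref{lem:crit} (i) complete the proof.
\end{proof}

\section{Regularity II: Particular Complexes}

In this section $(\om,\gat)$ has slope at most $L$. It remains to estimate transmission constants.

\subsection{De Rham Complex}

\begin{theo}[de Rham complex]\label{theo:derham}
For $0<q<d$ we have
$$\sH^{q}_{\gat}(\ed,\om)\cap\sH^{q}_{\gan}(\delta,\om)\incl\sB^{s}_{2,\infty}(\om),\qquad s=\frac{\arccot L}{2\pi}.$$
If $d=3$, the interface is $\sC^{1}$, and $\eps$ is a real Lipschitz weight, then
$$\sH_{\gat}(\rot,\om)\cap\eps^{-1}\sH_{\gan}(\dvg,\om)\incl\sH^{s}(\om)\qquad\text{for all }s<1/4.$$
\end{theo}

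\begin{proof}
By Lemma \ref{lem:regdeco} the fields in question satisfy Definition \ref{def:adm} (a).
The reflection $R(x)=x+2(\psi-x_{1})e_{1}$ exchanges $C_{t}$ and $C_{n}$, fixes their common boundary, and preserves volume.
Its Jacobian has the singular values $\sqrt{1+|\nabla\psi|^{2}}\pm|\nabla\psi|$, and all others equal one. So the pull-back $R^{*}$
has norm at most $L+\sqrt{1+L^{2}}$ on $\sL^{2}$-forms of any degree.

For a test form $v$ let $V=v$ in $C_{t}$ and $V=R^{*}v$ in $C_{n}$. This is the pull-back of $v$ by a Lipschitz map, so
$\ed V=R^{*}\ed v$ in $C_{n}$, and $\ed V$ has no singular part. The form $V-v$ has compact support and vanishes in $C_{t}$.
Translating and mollifying as in Lemma \ref{lem:ext} (i), we obtain
$$\kappa(\ed,\id)^{1/2}\leq L+\sqrt{1+L^{2}}=\cot\big(\tfrac12\arccot L\big).$$
Theorem \ref{theo:main} gives the first assertion.

For the second, let $\eps$ be constant and real. The linear map $R=\id-2\eps e_{1}e_{1}^{\top}/\eps_{11}$ is a reflection in $\{x_{1}=0\}$
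with $R\eps R^{\top}=\eps$. Extension by $v\circ R$ shows that Lemma \ref{lem:ext} (iii) applies to $\A=\nabla$ with $\kappa_{0}=1$.
Since $L>0$ is arbitrary, Theorem \ref{theo:main} applies with every $\kappa>1$.
\end{proof}

\subsection{Elasticity Complex and Coercive Systems}

For $d=3$ and a weight $\eps$ on symmetric matrices, let
$$\sX_{\eps}:=\sH_{\Sy,\gat}(\RotRot^{\top}\!,\om)\cap\eps^{-1}\sH_{\Sy,\gan}(\Div,\om).$$
This is the space $D(\A_{1})\cap D(\A_{0}^{*})$ of \cite{PS2}. The other space $D(\A_{2})\cap D(\A_{1}^{*})$ arises by exchanging
$\gat$ and $\gan$, which does not change the slope. The weight is \emph{isotropic} if $\eps S=2\mu S+\lambda(\tr S)\id$ with $\mu>0$
and $3\lambda+2\mu>0$. In that case we put
$$\nu:=\frac{\lambda}{2(\lambda+\mu)}\in\Big(-1,\frac12\Big),\qquad
\kappa_{\nu}:=3-4\nu=\frac{\lambda+3\mu}{\lambda+\mu}>1.$$

\begin{theo}[elasticity complex]\label{theo:ela}
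Let $\eps$ be a Lipschitz weight.
\begin{itemize}
\item[\bf(i)] $\sX_{\eps}\incl\sH^{s}(\om)$ for some $s>0$ that depends only on $L$ and the contrast of $\eps$.
\item[\bf(ii)] If $\eps$ is isotropic and the interface is $\sC^{1}$, then $\sX_{\eps}\incl\sH^{s}(\om)$ for all
$$s<\frac1\pi\arccot\sqrt{3-4\nu_{0}},\qquad\nu_{0}:=\min_{\ol{\om}}\nu.$$
\item[\bf(iii)] If $\eps$ is isotropic and constant and $L=0$, then $\sX_{\eps}\incl\sB^{s(\kappa_{\nu})}_{2,\infty}(\om)$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{lem:regdeco}, each $S\in\sX_{\eps}$ satisfies Definition \ref{def:adm} (b) with $\A_{0}=\symGrad$, $u_{2}=0$, and
$u_{3}=-\Div\eps S$. So (i) follows from Theorem \ref{theo:main}, Lemma \ref{lem:ext} (ii), and \eqref{compare}.

For (ii) and (iii) we verify Lemma \ref{lem:ext} (iii) with $\kappa_{0}=\kappa_{\nu}$ for a constant isotropic weight.
Take the Fourier transform in $(x_{2},x_{3})$. At the frequency $\xi\neq0$, write the trace of $v$ on $\{x_{1}=0\}$ as
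$\alpha_{0}a_{0}+\alpha_{-}a_{-}+\alpha_{+}a_{+}$ in the orthogonal basis of Lemma \ref{lem:half}. By that lemma and Green's formula,
the decaying solution of the Lam\'e system in $\{x_{1}>0\}$ with this trace has the energy
$$\mu|\xi|\big(|\alpha_{0}|^{2}+4|\alpha_{-}|^{2}+4\kappa_{\nu}^{-1}|\alpha_{+}|^{2}\big).$$
Reflection in $\{x_{1}=0\}$ exchanges $a_{+}$ and $a_{-}$. So the least energy in $\{x_{1}<0\}$ is given by the same expression with
$\alpha_{+}$ and $\alpha_{-}$ exchanged. The quotient of the two expressions is at most $\kappa_{\nu}$. We define $V$ in $\{x_{1}>0\}$ by
superposing these solutions. The bound for $\nabla V$ follows from their explicit form and the trace theorem. Thus
\begin{equation}\label{lamekappa}
\kappa(\symGrad,\eps)^{1/2}\leq\kappa_{\nu}^{1/2}+c(\lambda,\mu)L\qquad\text{for }L\leq1,
\end{equation}
and Theorem \ref{theo:main} applies.
\end{proof}

\begin{theo}[coercive systems]\label{theo:systems}
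Let $d\geq3$, let $\A$ be $\CC$-elliptic of order $m$, and let $\eps$ be a Lipschitz weight. There is $s>0$, depending only on $\A$, $L$,
and the contrast of $\eps$, with the following property. If $F\in\sH^{1}(\om)$, $f\in\sL^{2}(\om)$, and $v\in\sH^{m}_{\gat}(\om)$ satisfy
$$\scp{\eps\A v}{\A z}_{\om}=\scp{F}{\A z}_{\om}+\scp{f}{z}_{\om}\qquad\text{for all }z\in\sH^{m}_{\gat}(\om),$$
then
$$\|v\|_{\sH^{m+s}(\om)}\leq c\big(\|v\|_{\sH^{m}(\om)}+\|F\|_{\sH^{1}(\om)}+\|f\|_{\om}\big).$$
For isotropic elasticity in $\R^{3}$ with $\sC^{1}$ interface, every $s$ from Theorem \ref{theo:ela} (ii) is allowed.
\end{theo}

\begin{proof}
The field $\A v$ satisfies Definition \ref{def:adm} (b). Apply Theorem \ref{theo:main} with Lemma \ref{lem:ext} (ii) and \eqref{compare},
or with \eqref{lamekappa}. Then use Lemma \ref{lem:crit} (ii).
\end{proof}

\subsection{Stokes System}

\begin{theo}[Stokes system]\label{theo:stokes}
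Let $d=3$ and let $\mu>0$ be constant. Let $v\in\sH^{1}_{\gat}(\om)$ and $p\in\sL^{2}(\om)$ satisfy
$$\dvg v\in\sH^{1}_{\gat}(\om),\qquad
\sigma:=2\mu\symGrad v-p\id\in\sH_{\Sy,\gan}(\Div,\om)+\sH^{1}_{\Sy}(\om).$$
Then $v\in\sH^{1+s}(\om)$ and $p\in\sH^{s}(\om)$ for some $s>0$ that depends only on $L$.
If the interface is $\sC^{1}$, this holds for all $s<1/4$.
\end{theo}

These hypotheses cover the no-slip condition on $\gat$ and the traction condition on $\gan$, with a volume force in $\sL^{2}(\om)$.

\begin{proof}
We work in the trace-free symmetric matrices, with
$$\A_{0}=\symGrad\rot,\qquad\A_{1}=\RotRot^{\top},\qquad\A_{1}^{\dagger}=\dev\RotRot^{\top},\qquad\eps=\id.$$
A symmetric matrix in $N(\A_{1}(\xi))$ has the form $\sym(\xi\otimes a)$, and it is trace-free exactly if $a=\xi\times b$ for some $b$.
So \eqref{exact} holds. Let $u:=\dev\symGrad v=(2\mu)^{-1}\dev\sigma$. The third and fifth decompositions in Lemma \ref{lem:regdeco},
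applied to $v$ and $\sigma$, show that $u$ satisfies Definition \ref{def:adm} (a).

Next we estimate $\kappa(\A_{0},\id)$. Let $S\in\sL^{2}(C_{n})$ be symmetric and trace-free with $\rot\Div S=0$. Then
$\Div S=\nabla q$ for some $q\in\sL^{2}(C_{n})$ with $\|q\|_{C_{n}}\leq c_{L}\|S\|_{C_{n}}$. To see this, exhaust $C_{n}$ by bounded domains
that are star-shaped with respect to balls of comparable size. On these, Ne\v{c}as' inequality holds with a constant depending only on $L$
\cite{Bo79}, and we pass to a weak limit.

Let $\eps_{\lambda}$ be the isotropic weight with $\mu=1/2$ and $\lambda>0$. The field $S-q\id$ is divergence-free, and $\A_{0}\chi$ is
trace-free for each test field $\chi$. Hence
\begin{gather*}
\scp{\A_{0}\chi}{S}_{C_{n}}=\scp{\symGrad\rot\chi}{S-q\id}_{C_{n}},\qquad
\|\A_{0}\chi\|_{\eps_{\lambda},C_{t}}=\|\A_{0}\chi\|_{C_{t}},\\
\|S-q\id\|^{2}_{\eps_{\lambda}^{-1},C_{n}}=\|S\|^{2}_{C_{n}}+\frac{3}{1+3\lambda}\|q\|^{2}_{C_{n}}.
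\end{gather*}
It follows that
$$\kappa(\A_{0},\id)\leq(1+c_{L}^{2}/\lambda)\,\kappa(\symGrad,\eps_{\lambda}).$$
With $\lambda=1$ this is bounded in terms of $L$. For a $\sC^{1}$ interface we first choose $\lambda$ large and then $L$ small.
By \eqref{lamekappa} the bound is then as close to $1$ as we wish.

Theorem \ref{theo:main} now applies to $u$. Since $\dvg v\in\sH^{1}(\om)$, Lemma \ref{lem:crit} (ii) gives the claim for $v$.
Finally, $\frac13\nabla\tr\sigma=\Div\sigma-2\mu\Div u$ and $3p=2\mu\dvg v-\tr\sigma$. So the gradient estimate of Theorem \ref{theo:main}
and Lemma \ref{lem:crit} (i) give the claim for $p$.
\end{proof}

\section{Limits of Regularity}

\subsection{Statement and Plane Examples}

\begin{theo}[the exponent $1/4$]\label{theo:sharp}
Let $d=3$. In both assertions the pair has slope $0$, and its interface is a smooth plane curve.
\begin{itemize}
\item[\bf(i)] For each $s>1/4$ there is a pair with $\sH_{\gat}(\rot,\om)\cap\sH_{\gan}(\dvg,\om)\not\subset\sH^{s}(\om)$,
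on which the conclusion of Theorem \ref{theo:stokes} also fails for this $s$.
\item[\bf(ii)] For each constant isotropic weight $\eps$ there are a pair and an exponent $s<1/4$ with
$\sX_{\eps}\not\subset\sH^{s}(\om)$.
\end{itemize}
\end{theo}

Part (ii) cannot be seen on wedges, because the plane mixed problem in an angle less than $2\pi$ has no singular exponent with
$0<\re\zeta\leq1/4$, see \cite{N92}. A crack has the oscillating exponents $\frac14\pm i\gamma$. We open the crack slightly, with a
log-periodic profile in resonance with this oscillation.

\begin{lem}[a resonant singularity]\label{lem:res}
Let $\eps$ be constant and isotropic. There are $\beta>1$, $\zeta\in\CC$ with $0<\re\zeta<1/4$, and a plane Lipschitz graph domain
$G_{0}=\beta G_{0}$ whose boundary is smooth away from $0$, with the following property. The plane strain Lam\'e system has a solution $v\neq0$,
smooth in $\ol{G_{0}}\setminus\{0\}$, which vanishes on the left half of the graph, is traction-free on the right half, and satisfies
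$v(\beta x)=\beta^{\zeta}v(x)$.
\end{lem}

\begin{proof}
Put $\gamma:=\frac{1}{4\pi}\log\kappa_{\nu}>0$ and $\zeta_{\pm}:=\frac14\pm i\gamma$.

\emph{Step 1: the profile.} For a $\pi$-periodic function $g$ let $g_{0}:=\mean g$ and $g_{1}:=\mean(g\,e^{2it})$.
Choose $g$ smooth, positive, and so concentrated near $\pi\mathbb{Z}$ that
$$|g_{1}|>g_{0}\Big(\frac{1+4\gamma^{2}}{1+16\gamma^{2}}\Big)^{1/2}.$$
Let $\eta$ be the periodic solution of $\eta+\gamma\eta'=g$. It is positive, $\eta_{0}=g_{0}$, and $\eta_{1}=g_{1}/(1-2i\gamma)$.
Since $16|\zeta_{+}|^{2}=1+16\gamma^{2}$, we have
\begin{equation}\label{xi0}
\xi_{0}:=\eta_{0}/4-|\zeta_{+}||\eta_{1}|<0.
\end{equation}

\emph{Step 2: a Fredholm family.} For real $\tau$ near $0$ and $b$ near $\gamma$, consider on the Riemann surface of the logarithm
$$G_{0}:=\{re^{i\theta}:0<\theta<\omega(r)\},\qquad\omega(r):=2\pi-\tau\eta(b\log r).$$
We impose the Dirichlet condition at $\theta=0$ and the traction condition at $\theta=\omega(r)$. Use the coordinates $t=b\log r$ and
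$\vartheta=2\pi\theta/\omega(r)$. Let $\mathcal{H}$ be the space of $\CC^{2}$-valued $\sH^{1}$-fields on
$(\R/2\pi\mathbb{Z})\times(0,2\pi)$ that vanish at $\vartheta=0$. On $\mathcal{H}$ define the bilinear form
$$a(\zeta,b,\tau)[V,W]:=\frac{b}{2\pi}\int_{G_{0}\cap\{0<t<2\pi\}}\eps\symGrad(r^{\zeta}V):\symGrad(r^{-\zeta}W)\,dx.$$
In the coordinates $(t,\vartheta)$ its coefficients are periodic in $t$, polynomial in $\zeta$, and smooth in $(b,\tau)$.
By Korn's second inequality and Rellich's theorem, the associated operator $\mathcal{H}\to\mathcal{H}'$ is Fredholm of index zero.
If $V$ lies in its kernel, then $v=r^{\zeta}V$ is a weak solution of the mixed problem away from $0$, as one sees by periodising test fields.
It is therefore smooth in $\ol{G_{0}}\setminus\{0\}$, and $v(\beta x)=\beta^{\zeta}v(x)$ with $\beta=e^{2\pi/b}$.

\emph{Step 3: reduction to a matrix.} At the base point $(\zeta,b,\tau)=(\frac14,\gamma,0)$ we expand in Fourier series in $t$.
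The mode $e^{ikt}$ of an element of the kernel is a homogeneous solution of degree $\frac14+ik\gamma$ for the crack.
By Lemma \ref{lem:wedge}, the kernel is spanned by $V_{\pm}=r^{-1/4}v_{\pm}$, and the kernel of the transposed operator by
$W_{\pm}=r^{1/4}w_{\pm}$. Here $v_{\pm}$ and $w_{\pm}$ are the solutions of degrees $\zeta_{\pm}$ and $-\zeta_{\pm}$.
By the same lemma we may normalise them so that their radial stresses at $\theta=2\pi$ are $r^{\zeta_{\pm}-1}$ and $r^{-\zeta_{\pm}-1}$.

The Schur complement with respect to these kernels is a $2\times2$ matrix $\Phi(\zeta,b,\tau)$. It is holomorphic in $\zeta$, and it is singular
exactly when the operator has a kernel. Moreover,
$$\Phi_{jk}=a(\zeta,b,\tau)[V_{j},W_{k}]+O(|\zeta-\tfrac14|^{2}+|b-\gamma|^{2}+\tau^{2}),\qquad j,k\in\{+,-\}.$$

We compute the linear terms. For $\tau=0$ the entries with $j\neq k$ vanish by orthogonality in $t$. The diagonal entries are polynomials in
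$\zeta\pm ib$ that vanish at $\zeta_{\pm}$. Let $d_{\pm}$ be their derivatives there.

When we differentiate in $\tau$ at the base point, the fields $V_{j}$ and $W_{k}$ vary through $\vartheta$. Their derivatives lie in $\mathcal{H}$,
so these contributions vanish by the choice of $V_{j}$ and $W_{k}$. Only the motion of the traction-free face remains. On this face the only
non-zero stress component in the plane is the radial one. Hence the energy density there is $c_{0}$ times the product of the radial stresses,
where $c_{0}=(1+\kappa_{\nu})/(8\mu)$. We obtain
$$\p_{\tau}a[V_{\pm},W_{\pm}]=-c_{0}\eta_{0},\qquad
\p_{\tau}a[V_{+},W_{-}]=-c_{0}\eta_{1},\qquad
\p_{\tau}a[V_{-},W_{+}]=-c_{0}\ol{\eta_{1}}.$$

To find $d_{\pm}$, which do not depend on $\eta$, take $\eta\equiv1$ and $b=\gamma$. Then $G_{0}$ is a wedge of opening $2\pi-\tau$.
By Lemma \ref{lem:wedge}, $v_{\pm}$ continues smoothly to a solution of degree $\zeta_{\pm}(1+\tau/2\pi)+O(\tau^{2})$.
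Testing this solution with $W_{\pm}$ and differentiating at $\tau=0$ gives $d_{\pm}\zeta_{\pm}/2\pi=c_{0}$.

\emph{Step 4: resonance.} Return to the profile of Step 1, and set
$$b=\gamma\Big(1+\frac{\tau\eta_{0}}{2\pi}\Big),\qquad\zeta=\frac14+\frac{\tau\xi}{2\pi},\qquad\xi\in\CC.$$
Then
$$\Phi_{\pm\pm}=c_{0}\tau\Big(\frac{\xi\pm i\gamma\eta_{0}}{\zeta_{\pm}}-\eta_{0}\Big)+O(\tau^{2})
=c_{0}\tau\,\frac{\xi-\eta_{0}/4}{\zeta_{\pm}}+O(\tau^{2}).$$
Therefore, locally uniformly in $\xi$,
$$\lim_{\tau\to0}\frac{\det\Phi}{c_{0}^{2}\tau^{2}}=\frac{(\xi-\eta_{0}/4)^{2}}{|\zeta_{+}|^{2}}-|\eta_{1}|^{2}.$$
The limit vanishes at $\xi_{0}$. By Hurwitz's theorem, $\det\Phi$ has zeros $\xi(\tau)\to\xi_{0}$. By \eqref{xi0}, the corresponding $\zeta$
satisfies $0<\re\zeta<1/4$ for small $\tau>0$.

\emph{Step 5: the domain is a graph domain.} For $\tau>0$ the set $G_{0}$ is a plane domain. The tangent of the Dirichlet face has argument $0$.
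The tangent of the other face $r\mapsto re^{-i\tau\eta(b\log r)}$ has argument
$$-\tau\eta-\arctan(\tau b\eta')=-\tau g+O(\tau^{2}).$$
Declare the direction with argument $-\frac12\tau\min g$ to point vertically downwards. For small $\tau$, the two faces are then Lipschitz graphs
over opposite horizontal half-lines, and $G_{0}$ lies above them. After a reflection, if necessary, the Dirichlet face is the left one.
\end{proof}

\subsection{Bounded Domains}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Let $G_{0}=\{x_{3}>\phi(x_{1})\}$ be a plane domain, where $\phi$ is Lipschitz, smooth away from $0$, and $\phi(0)=0$.
Let $\om_{0}\subset\{x_{3}>0\}$ be a smooth bounded convex domain, symmetric in $x_{1}$, whose boundary is flat near the origin and contains it. Put
$$\om:=\{x+\phi(x_{1})e_{3}:x\in\om_{0}\},\qquad\gat:=\Gamma\cap\{x_{1}<0\}.$$
At boundary points with $x_{1}=0$ the inner normal of $\om_{0}$ lies in the plane $\{x_{1}=0\}$. The shear commutes with translations along this plane,
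so this normal is the vertical direction of a chart with cut $\{x_{1}=0\}$. Thus $(\om,\gat)$ is a strong Lipschitz pair of slope $0$.
Near the origin $\om$ is the product of $G_{0}$ and the $x_{2}$-axis.

Let $(r,\theta)$ be polar coordinates in $G_{0}$, and let $\varphi=\varphi_{1}(r)\varphi_{2}(x_{2})$ be a cut-off with small support that equals one
near the origin. Since $\varrho\leq r$ there, Hardy's inequality shows that $r^{-s}u\in\sL^{2}$ near the origin whenever $u\in\sH^{s}(\om)$ and $s<1/2$.

(i) Let $G_{0}$ be a wedge of opening $\omega\in(\pi,2\pi)$. Put $\zeta=\pi/(2\omega)$ and $w=r^{\zeta}\sin\zeta\theta$.
The field $\nabla(\varphi w)$ belongs to $\sH_{\gat}(\rot,\om)\cap\sH_{\gan}(\dvg,\om)$. The pair $v=\varphi we_{2}$, $p=0$ satisfies the hypotheses of
Theorem \ref{theo:stokes}, because $\varphi\symGrad(we_{2})$ has zero traction on $\gan$ and divergence in $\sL^{2}(\om)$.
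Neither $\nabla(\varphi w)$ nor $\nabla v$ lies in $\sH^{\zeta}(\om)$, and $\zeta\to1/4$ as $\omega\to2\pi$.

(ii) Take $G_{0}$, $v$, and $\zeta$ from Lemma \ref{lem:res}, regard $v$ as a field in $\R^{3}$, and put $s:=\re\zeta$. Then
$$\eps\symGrad(\varphi v)=\varphi\,\eps\symGrad v+F,\qquad F:=\eps\sym(v\otimes\nabla\varphi),\qquad|\nabla^{j}F|\leq c_{j}r^{s-j}.$$
The first term has zero traction on $\gan$ and divergence in $\sL^{2}(\om)$. To remove the traction of $F$, let $\rho:=r(\theta-\omega(r))$ and
$n:=\nabla\rho$, so that $|n|\geq1$. The matrix $Q(n)$ given by $Q(n)a=(\eps\sym(a\otimes n))n$ is positive definite. Put
$$z:=\chi(\theta)\,\rho\,Q(n)^{-1}Fn,$$
where $\chi$ is smooth, vanishes for $\theta<\pi/2$, and equals one for $\theta>\pi$. Then $z=0$ on $\Gamma$ and $(\eps\symGrad z)n=Fn$ on $\gan$.
Also $|\nabla^{j}z|\leq c_{j}r^{1+s-j}$, so $z\in\sH^{2}(\om)$.

It follows that $S:=\symGrad(\varphi v-z)$ belongs to $\sX_{\eps}$ and differs from $\varphi\symGrad v$ by a field in $\sH^{1}(\om)$.
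We have $\symGrad v\neq0$, since a plane rigid motion that vanishes on a ray is zero. By the discrete homogeneity of $v$, all annuli
$\beta^{-k-1}<r<\beta^{-k}$ contribute the same positive amount to $\int r^{-2s}|\symGrad v|^{2}$. Hence $S\notin\sH^{s}(\om)$.
\end{proof}

\appendix

\section{Elementary Formulas}

Let $\eps$ be constant and isotropic.

\begin{lem}[half-space]\label{lem:half}
For $0\neq\xi\perp e_{1}$ put $k=|\xi|$, $E=e^{i\xi\cdot x-kx_{1}}$, $a_{0}=e_{1}\times\xi/k$, and $a_{\pm}=i\xi/k\pm e_{1}$.
The vectors $a_{0},a_{-},a_{+}$ are orthogonal in $\CC^{3}$. The fields
$$a_{0}E,\qquad a_{-}E,\qquad(a_{+}-2\kappa_{\nu}^{-1}kx_{1}a_{-})E$$
solve the Lam\'e system. Their tractions $-(\eps\symGrad v)e_{1}$ at $x_{1}=0$ are
$$\mu k\,a_{0}E,\qquad2\mu k\,a_{-}E,\qquad2\mu k\kappa_{\nu}^{-1}a_{+}E.$$
\end{lem}

\begin{proof}
The first two fields are harmonic and divergence-free. The third has divergence $-2k(1-\kappa_{\nu}^{-1})E$ and Laplacian
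$4k^{2}\kappa_{\nu}^{-1}a_{-}E$. Now use $\nabla E=ka_{-}E$ and $(\lambda+\mu)(\kappa_{\nu}-1)=2\mu$.
\end{proof}

\begin{lem}[plane wedge]\label{lem:wedge}
Consider the plane strain Lam\'e system in $0<\theta<\omega$, with zero displacement at $\theta=0$ and zero traction at $\theta=\omega$.
A non-zero homogeneous solution of degree $\zeta\neq0,1$ exists if and only if
\begin{equation}\label{det}
(\kappa_{\nu}+e^{2i\zeta\omega})(\kappa_{\nu}+e^{-2i\zeta\omega})=4\zeta^{2}\sin^{2}\omega.
\end{equation}
For $\omega=2\pi$ the roots are $\frac14+\frac j2\pm\frac{i}{4\pi}\log\kappa_{\nu}$, $j\in\mathbb{Z}$. Each has a one-dimensional space of solutions,
and their radial stress does not vanish at $\theta=2\pi$. For $\omega$ near $2\pi$, each root $\zeta$ and its solution continue smoothly, and the continued
root is $2\pi\zeta/\omega+O((\omega-2\pi)^{2})$.
\end{lem}

\begin{proof}
We use the complexified Kolosov--Muskhelishvili formulas \cite{Mu53}, with $z=re^{i\theta}$. The homogeneous solutions of degree $\zeta\neq0,1$ are
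\begin{align*}
2\mu(v_{1}+iv_{2})&=\kappa_{\nu}a_{1}z^{\zeta}-\zeta a_{2}z\bar z^{\zeta-1}-a_{3}\bar z^{\zeta},\\
2\mu(v_{1}-iv_{2})&=\kappa_{\nu}a_{2}\bar z^{\zeta}-\zeta a_{1}\bar zz^{\zeta-1}-a_{4}z^{\zeta}.
\end{align*}
The trace of their plane stress tensor is $2\zeta(a_{1}z^{\zeta-1}+a_{2}\bar z^{\zeta-1})$. A ray is traction-free if and only if
$a_{1}z^{\zeta}+\zeta a_{2}z\bar z^{\zeta-1}+a_{3}\bar z^{\zeta}$ and $a_{2}\bar z^{\zeta}+\zeta a_{1}\bar zz^{\zeta-1}+a_{4}z^{\zeta}$ vanish on it.
The Dirichlet condition gives $a_{3}=\kappa_{\nu}a_{1}-\zeta a_{2}$ and $a_{4}=\kappa_{\nu}a_{2}-\zeta a_{1}$. The traction condition then becomes
$$(\kappa_{\nu}+e^{2i\zeta\omega})a_{1}+\zeta(e^{2i\omega}-1)a_{2}=0,\qquad
\zeta(e^{-2i\omega}-1)a_{1}+(\kappa_{\nu}+e^{-2i\zeta\omega})a_{2}=0,$$
which yields \eqref{det}. For $\omega=2\pi$ this system is diagonal. As $\kappa_{\nu}>1$, exactly one diagonal entry vanishes at each root, and it does so to
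first order. So exactly one of $a_{1},a_{2}$ is non-zero. The trace of the stress, which equals the radial stress on the free face, is therefore non-zero.
The last assertion follows from the implicit function theorem, since the left-hand side of \eqref{det} depends only on $\zeta\omega$ and the right-hand side is
$O((\omega-2\pi)^{2})$.
\end{proof}

\end{document}
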